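\documentclass[prl,amsmath,amssymb,onecolumn]{revtex4-1}

\begin{document}
\title{The transverse M5-brane as a condensate in matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical M5-branes have been obtained from the plane wave matrix model by solving its localization integral in the planar saddle point approximation. We determine how far this picture extends when the 't Hooft coupling $\lambda$ grows with the matrix size $N$. For every vacuum with bounded block sizes, we prove that the eigenvalues concentrate on the profiles of concentric M5-branes whenever $\lambda\to\infty$ and $\lambda\log N\ll N^{5/2}$. For the trivial vacuum we find the large-$N$ limit at every strong coupling. A single M5-brane carries all the light-cone momentum precisely when $\lambda\ll N^3$. At $\lambda\sim N^3$ it is a Bose--Einstein condensate with momentum fraction $1-\sqrt{\lambda/\lambda_c}$, where $\lambda_c=2\pi N^3/\zeta(3/2)^2$, and its radius is the classical radius for that momentum. Above $\lambda_c$ only a vapor remains. These results are theorems about the localization integral and use no saddle point ansatz.
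\end{abstract}

\maketitle

{\bf\textit{Introduction:}}
Matrix theory \cite{BFSS} should contain every object of M-theory, but its transverse M5-branes can only be found dynamically. The plane wave matrix model (PWMM) \cite{BMN} makes this problem precise. Its vacua are labeled by Young diagrams, and Maldacena, Sheikh-Jabbari and Van Raamsdonk proposed that each long row describes a spherical M5-brane \cite{MSV}.

Asano, Ishiki, Shimasaki and Terashima tested the proposal in \cite{AIST}, and for general vacua in \cite{AIST2}. Starting from the eigenvalue integral given by localization \cite{AIOS}, they solved the planar saddle point equation at large $\lambda$ and found the projection of a five-sphere with the classical radius. Their limit was $1\ll\lambda\ll N$, and the saddle point approximation was taken to be exact there. Later work has reached the NS5-brane limit, where $\lambda\sim(\log N)^4$ \cite{NS5}, and strong coupling at fixed $N$ \cite{KMP,MVZ,Ying}.

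To our knowledge, the fate of the M5-brane between these regimes and the M-theory limit $\lambda\sim N^4$ has not been determined. The planar argument cannot decide it. The planar energy is of order $N^2/\sqrt\lambda$, so for $\lambda\gg N^2$ it is smaller than the entropy of the eigenvalues.

In this Letter, we prove the M5-brane profiles for general vacua up to $\lambda\sim N^{5/2}/\log N$. For the trivial vacuum we obtain the whole strong coupling phase diagram, including a transition at $\lambda\sim N^3$ in which the brane evaporates.

Several ingredients have precedents. The trivial-vacuum integrand is a specialization of that of Moore, Nekrasov and Shatashvili \cite{MNS}, and dilogarithms are familiar from its cluster expansions \cite{Mayer}. Our basic identity is a real-contour analogue of Nekrasov's equations \cite{Nek,BGG}. Expanding the energy around its minimizer is standard for log-gases \cite{SS}.

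{\bf\textit{Spherical M5-branes and the vacua of PWMM:}}
We use the conventions of \cite{AIST}. On the pp-wave with flux $\mu$, an M5-brane with light-cone momentum $p^+$ has zero energy when it is a five-sphere of radius
\begin{align}
r_{\rm M5}(p^+)=\left(\frac{\mu p^+}{6\pi^3T_{\rm M5}}\right)^{1/4}.
\label{radius}
\end{align}
The matrices $Y^A$ and the coupling $g$ of PWMM are related to M-theory by
\begin{align}
X^A=\frac{\mu p^+}{12\pi NT_{\rm M2}}Y^A,\qquad
g^2=\frac{T_{\rm M2}^2}{2\pi}\left(\frac{12\pi N}{\mu p^+}\right)^3,\qquad
T_{\rm M2}^2=2\pi T_{\rm M5}.
\label{dict}
\end{align}
In a vacuum, the $SO(6)$ scalars vanish and the $SO(3)$ scalars are $2L_i$, with $L_i=\bigoplus_{d=1}^{N_5}L_i^{[d]}\otimes1_{n_d}$. The rows of the Young diagram have lengths $m_r=\sum_{d\ge r}n_d$. We put $N_2=m_1$, $\lambda=g^2N_2$ and
\begin{align}
a=\frac2{g^2},\quad V(x)=ax^2,\quad \ell_r=(8g^2m_r)^{1/4},\quad \ell=\ell_1,\quad \epsilon=\frac{N_2}{\ell^2}.
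\end{align}
Thus $a\ell^2=16\epsilon$ and $aN_2=16\epsilon^2$.

According to \cite{MSV}, the $r$th row is an M5-brane with momentum $p^+m_r/N$. By (\ref{radius}) and (\ref{dict}), its radius in the units of $Y^A$ is $\ell_r$. A uniform five-sphere of this radius and of mass $m_r$ projects onto an axis with density
\begin{align}
\sigma_r(x)=\frac a{6\pi}(\ell_r^2-x^2)_+^{3/2}.
\label{sigma}
\end{align}
We set $\rho_d^*=\sigma_d-\sigma_{d+1}$, with $\sigma_{N_5+1}=0$. This density has mass $n_d$.

{\bf\textit{The eigenvalue integral and its strong coupling limits:}}
Localization \cite{AIOS,AIST2} replaces the protected field $\phi=Y_3+iY_9$ by $2L_3+iM$. The matrix $M$ has eigenvalues $q_{dj}$, $j=1,\dots,n_d$, each repeated $d$ times. They are distributed according to
\begin{align}
\mathcal Z&=\int\prod_d\frac{d^{n_d}q_d}{n_d!}\,e^{-\sum_{d,j}d\,V(q_{dj})}\prod_{\rm pairs}w_{de}(q_{dj}-q_{ej'}),
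\label{Z}\\
w_{de}(x)&=\prod_{J=|d-e|/2}^{(d+e)/2-1}\frac{(x^2+(2J)^2)(x^2+(2J+2)^2)}{(x^2+(2J+1)^2)^2}.\nonumber
\end{align}
All expectation values below refer to (\ref{Z}). This formula omits instantons, a point to which we return in the summary. Let $\rho_d=\sum_j\delta_{q_{dj}}$.

\medskip\noindent
{\bf Theorem 1.} {\it Fix $N_5$, and let $N_2,\lambda\to\infty$ with $\lambda\log N_2/N_2^{5/2}\to0$. Then, for every $d$ and every continuous $F$ with $|F(s)|\le C(1+s^2)$,}
\begin{align}
E\left|\frac1{N_2}\int F(x/\ell)\,(\rho_d-\rho_d^*)(dx)\right|\to0 .
\end{align}

Since $\sum_dd\,\rho_d^*=\sum_r\sigma_r$, it follows that for real $\xi$ with $\xi\ell$ fixed,
\begin{align}
\frac1N\langle{\rm Tr}\,e^{\xi\phi}\rangle=\sum_r\frac{m_r}N\,\frac{8J_2(\xi\ell_r)}{(\xi\ell_r)^2}+o(1).
\label{shells}
\end{align}
The right-hand side is the average of $e^{\xi(x_3+ix_9)}$ over the concentric M5-branes.

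For the trivial vacuum, $N_5=1$ and $N_2=N$, we can go further. Define $\gamma=(\pi a)^{-1/2}=g/\sqrt{2\pi}$, and for $0\le m\le1$ define the measure of mass $m$
\begin{align}
\nu_m(ds)=\frac8{3\pi}(\sqrt m-s^2)_+^{3/2}\,ds .
\end{align}

\noindent
{\bf Theorem 2.} {\it In the trivial vacuum, let $N,\lambda\to\infty$ with $\gamma/N\to\kappa\in[0,\infty]$. Put $\alpha=(1-\kappa\zeta(3/2))_+$. For $\kappa<\infty$, let $z=1$ if $\alpha>0$, and let $z$ solve $\kappa\,{\rm Li}_{3/2}(z)=1$ otherwise.

(i) The measure $N^{-1}\sum_j\delta_{q_j/\ell}$ converges vaguely, in probability, to $\nu_\alpha$.

(ii) For $0<\kappa<\infty$, the mean distribution of $v=q_j/g$ converges weakly to
\begin{align}
\alpha\,\delta(v)-\kappa\sqrt{2/\pi}\,\log\big(1-ze^{-2v^2}\big).
\label{vapor}
\end{align}
For $\kappa=\infty$ it converges to $\sqrt{2/\pi}\,e^{-2v^2}$.

(iii) For $\kappa<\infty$,
\begin{align}
-\frac1N\langle{\rm Tr}\,\phi^2\rangle=(1+o(1))\left[\frac{\alpha^{3/2}\ell^2}6+\frac{\gamma g^2}{4N}{\rm Li}_{5/2}(z)\right].
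\label{second}
\end{align}
For $\kappa=\infty$ the bracket is replaced by $g^2/4$.}
\medskip

Note that $\kappa\zeta(3/2)=\lim\sqrt{\lambda/\lambda_c}$, with $\lambda_c=2\pi N^3/\zeta(3/2)^2$. The condensate in (i) has radius $\alpha^{1/4}\ell$, which is $r_{\rm M5}(\alpha p^+)$ in M-theory units. For $\lambda\ll N^3$, (\ref{second}) becomes
\begin{align}
-\frac1N\langle{\rm Tr}\,\phi^2\rangle=(1+o(1))\frac{\sqrt{2\lambda}}3\left[1+\frac{3\zeta(5/2)}{8\sqrt\pi}\frac\lambda{N^{5/2}}\right].
\end{align}
The exponent $5/2$ in Theorem 1 is therefore optimal.

{\bf\textit{An exact identity:}}
Both proofs use an identity for the weight $w(x)=w_{11}(x)=x^2(x^2+4)/(x^2+1)^2$. Let
\begin{align}
Z_n(a)=\frac1{n!\,\pi^n}\int d^nq\,e^{-\sum_jV(q_j)}\prod_{i<j}w(q_i-q_j),\qquad z_n=\frac{Z_{n-1}}{Z_n},
\end{align}
and let $E_n$ be the corresponding expectation. The function $\mathcal Y(u)=\prod_j[1+(u-q_j)^{-2}]$ satisfies
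\begin{align}
\prod_jw(x-q_j)&=\mathcal Y(x+i)\,\mathcal Y(x-i),
\label{fact}\\
1-\frac1{\mathcal Y(u)}&=\frac1{2i}\sum_j\left[\frac{T_j}{u-q_j-i}-\frac{\bar T_j}{u-q_j+i}\right].
\label{pf}
\end{align}
Here $1/T_j$ is $\mathcal Y(q_j+i)$ with its $j$th factor omitted.

Let $H$ be a bounded symmetric function of the eigenvalues, and let $f_\pm$ be entire functions of at most polynomial growth in horizontal strips. Put $G(x)=e^{-V(x)}H(q\cup x)$ and
\begin{align}
A&=\frac1{2i}\sum_j\big[T_jf_+(q_j+i)-\bar T_jf_-(q_j-i)\big],\nonumber\\
B&=\frac1{2\pi i}\int dx\,G(x)\big[f_+(x+i)\mathcal Y(x-i)-f_-(x-i)\mathcal Y(x+i)\big].\nonumber
\end{align}
In $E_n[HA]$, single out the eigenvalue $q_j=x$. Its interaction with the others is (\ref{fact}), and $T_j$ or $\bar T_j$ cancels one of the two factors. Hence
\begin{align}
E_n[HA]=z_nE_{n-1}[B].
\label{id}
\end{align}

The contours in (\ref{id}) can be moved far from the eigenvalues. Take $\Delta\ge2$ with $n\le\Delta^2$, and set $U(u)=\sum_j(u-q_j)^{-2}$ and $P(u)=\sum_j|u-q_j|^{-2}$. On each of the lines ${\rm Im}\,u=\pm\Delta$ we have $P\le n/\Delta^2$, $\int P=\pi n/\Delta$ and
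\begin{align}
\mathcal Y^{\pm1}=1\pm U+\tfrac12U^2+O\big(P(\Delta^{-2}+n^2\Delta^{-4})\big).
\end{align}
These bounds hold for every configuration. Let $\oint$ run counterclockwise along the two lines, and put $Q[f]=\frac1{2\pi i}\oint fU^2$.

If $f_\pm=f$, then $A=\frac1{2\pi i}\oint f\,(1-1/\mathcal Y)$. When $|f|\le K$ between the lines, we have $Q[f]=O(Kn^2/\Delta^3)$ and
\begin{align}
A=\sum_jf'(q_j)-\tfrac12Q[f]+O\Big(\frac{Kn}\Delta\big(\Delta^{-2}+n^2\Delta^{-4}\big)\Big).
\label{A}
\end{align}
In $B$, write $\mathcal Y=1+(\mathcal Y-1)$ and move the argument of $\mathcal Y-1$ to the line in its own half-plane. Suppose that $G$ is entire and that $|G(u)f_\pm(u')|\le K$ for $|{\rm Im}\,u|\le3\Delta$ and $|u-u'|\le3\Delta$. By Cauchy's estimate, dropping the shifts by $\pm i$ and $\pm2i$ changes $Gf_\pm$ by $O(K/\Delta)$. Thus
\begin{align}
B={}&\frac1{2\pi i}\int dx\,G(x)\big[f_+(x+i)-f_-(x-i)\big]+\frac1{2\pi i}\oint Gf_\pm\big(U+\tfrac12U^2\big)\nonumber\\
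&+O\Big(\frac{Kn}\Delta\big(\Delta^{-1}+n^2\Delta^{-4}\big)\Big),
\label{B}
\end{align}
with $f_+$ on the lower line and $f_-$ on the upper one. For $f_\pm=f$, the second term is $\sum_j(Gf)'(q_j)+\frac12Q[Gf]$.

As a first application, take $H=1$, $f=u$ and $\Delta=a^{-1/2}$. Then $A=n$ exactly. Since $(xe^{-V})'\le1$, we have $B\le\gamma+n+O(n^2a+n\sqrt a)$, so $1/z_n\le1+\gamma/n+O(na+\sqrt a)$. Taking the product over $n$ gives
\begin{align}
\log Z_n(a)\le C\big(a^{-1/2}\log(n+1)+n^2a+1\big)\qquad(a\le\tfrac14,\ na\le1).
\label{ref}
\end{align}

{\bf\textit{Concentric M5-branes from the eigenvalue integral:}}
We prove Theorem 1 through upper and lower bounds on $\mathcal Z$. Their terms linear in $n_d$ agree exactly, which is what allows us to pass $\lambda\sim N^2$. Constants depend only on $N_5$.

\emph{The kernel.} With $t=e^{-|k|}$, the pair potential is
\begin{align}
-\log w_{de}(x)=\int\frac{dk}{|k|}\,e^{ikx}S_{de}(k),\qquad S_{de}=(1-t)^2\sum_{r\le\min(d,e)}t^{d-r}\,t^{e-r}.
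\end{align}
For a vector $(\xi_d)$, put $\eta_r=\sum_{d\ge r}t^{d-r}\xi_d$. Then $\xi^\dagger S\xi=(1-t)^2\|\eta\|^2$ and $\xi_r=\eta_r-t\eta_{r+1}$, so $S\ge\tanh^2(k/2)$ as a matrix.

For $0<h\le1/4$, define $S'_{de}=S_{de}-\delta_{de}(1-t^h)^2$. The subtracted term is the kernel of $w(x/h)$. Since $\tanh(|k|/2)\ge1-t^{1/2}$, we have $S'\ge0$. Moreover, $S'\ge k^2/8$ for $|k|\le1$.

For any kernel, write $\langle\rho,\rho'\rangle_S=\sum_{d,e}\int dk\,S_{de}\hat\rho_d\overline{\hat\rho'_e}/|k|$, with $\hat\rho(k)=\int e^{-ikx}\rho(dx)$. The subscript $0$ denotes the kernel $S^0_{de}=\min(d,e)k^2$. Both $S$ and $S'$ differ from $S^0$ by $O(k^2(h^2+\min(|k|,1)))$. Also, $|\hat\sigma_r|\le Cm_r(1+|k|\ell_r)^{-5/2}$. Hence, in a pairing of $\rho^*$ with $\rho$ or with itself, replacing $S^0$ by $S$ or $S'$ costs
\begin{align}
O\big(\epsilon N_2(h^2+\ell^{-1/2})\big).
\label{cost}
\end{align}

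The profile (\ref{sigma}) satisfies $\int\sigma_r(x)\,dx/(u-x)^2=\frac a2\big(u^2-\frac12\ell_r^2-u\sqrt{u^2-\ell_r^2}\big)$. Taking the real part on the real axis gives
\begin{align}
V(x)+\int dk\,e^{ikx}|k|\hat\sigma_r(k)=\tfrac12a\ell_r^2+a|x|(x^2-\ell_r^2)_+^{1/2}.
\end{align}
We sum this over $r\le d$ and integrate it against $\rho_d-\rho_d^*$. With $E_*=\sum_dd\int V\rho_d^*+\frac12\langle\rho^*,\rho^*\rangle_0$, the result is
\begin{align}
\sum_dd\int V\rho_d+\langle\rho,\rho^*\rangle_0-\tfrac12\langle\rho^*,\rho^*\rangle_0\ \ge\ E_*+a\sum_{d,j}(q_{dj}^2-\ell^2)_+ .
\label{EL}
\end{align}

\emph{Upper bound.} Define $c_d>0$ by $w_{dd}(x)\sim c_d^2x^2$ as $x\to0$. The potential with kernel $S'$ is continuous, and its diagonal value for species $d$ is $2\log(2/hc_d)$. Therefore
\begin{align}
\prod_{\rm pairs}w_{de}=e^{-\frac12\langle\rho,\rho\rangle_{S'}}\prod_d\Big[\Big(\frac2{hc_d}\Big)^{n_d}\prod_{i<j}w\Big(\frac{q_{di}-q_{dj}}h\Big)\Big].
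\end{align}
Fix $0<\delta\le1/4$ and take $h=\delta/(1+\epsilon)$. We expand $\langle\rho,\rho\rangle_{S'}$ around $\rho^*$ and use (\ref{cost}) and (\ref{EL}). We bound half of the last term of (\ref{EL}) from below by $\delta a\sum(q_{dj}^2-\ell^2)$. In terms of
\begin{align}
\mathcal D=\frac1{16}\sum_d\int_{|k|\le1}dk\,|k|\,|\hat\rho_d-\hat\rho_d^*|^2+\frac a2\sum_{d,j}(q_{dj}^2-\ell^2)_+ ,
\end{align}
we obtain, after rescaling $q$ by $h$,
\begin{align}
\mathcal Z\,E[e^{\mathcal D}]\le e^{-E_*+C\epsilon N_2(\delta+\ell^{-1/2})}\prod_d\Big(\frac{2\pi}{c_d}\Big)^{n_d}Z_{n_d}(\delta ah^2).
\label{upper}
\end{align}
Since $N_2\delta ah^2\le16\delta^3$, the bound (\ref{ref}) applies and gives
\[
\log Z_{n_d}(\delta ah^2)\le C\big(\delta^{-3/2}g(1+\epsilon)\log N_2+\delta\epsilon N_2+1\big).
\]
Now $\epsilon N_2=N_2^{3/2}/(\sqrt8\,g)$. The hypothesis on $\lambda$ thus makes the first and last terms $o(\epsilon N_2)$.

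\emph{Lower bound.} For each species with $n_d>0$, substitute $q=R(\theta)$, where the increasing map $R$ carries the uniform measure on $(0,2\pi)$ to $\rho_d^*/n_d$. Put
\[
\Gamma(\theta,\theta')=\log\frac{|e^{i\theta}-e^{i\theta'}|^2}{w_{dd}(R(\theta)-R(\theta'))},\qquad \Gamma(\theta,\theta)=-2\log\big(c_dR'(\theta)\big).
\]
The diagonal terms reproduce the Jacobian, so that
\[
\prod_jdq_j\prod_{i<j}w_{dd}=c_d^{-n_d}\,e^{-\frac12\sum_{i,j}\Gamma(\theta_i,\theta_j)}\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^2\prod_jd\theta_j .
\]
The last two factors are the circular unitary ensemble, with total mass $n_d!(2\pi)^{n_d}$. It is determinantal with kernel $\mathcal K_d(\theta)=\sin(n_d\theta/2)/(2\pi\sin(\theta/2))$ \cite{Mehta}. We apply Jensen's inequality to the product of these ensembles. Because $\log|e^{i\theta}-e^{i\theta'}|$ has zero mean, we get
\begin{align}
\log\mathcal Z\ge\sum_d\Big(n_d\log\frac{2\pi}{c_d}-d\int V\rho_d^*-\frac{I_d}2\Big)-\frac12\langle\rho^*,\rho^*\rangle_S,
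\label{lower}
\end{align}
where the exchange term is
\[
I_d=\iint d\theta\,d\theta'\,\mathcal K_d(\theta-\theta')^2\log\frac{w_{dd}(R(\theta)-R(\theta'))}{c_d^2R'(\theta)R'(\theta')|e^{i\theta}-e^{i\theta'}|^2}.
\]

Two observations bound $I_d$. First, $w_{dd}(x)\le c_d^2x^2$. Indeed, every factor in the numerator of $w_{dd}/x^2$ can be paired with a smaller factor in the denominator, so this ratio decreases with $x^2$.

Second, $\rho_d^*(x)=\frac a{4\pi}\int_{\ell_{d+1}^2}^{\ell_d^2}(y-x^2)_+^{1/2}dy$ is log-concave, since marginals of log-concave functions are log-concave \cite{Prekopa}. Its mean over an interval is thus at least the geometric mean of its values at the ends. Equivalently, $(R(\theta)-R(\theta'))^2\le R'(\theta)R'(\theta')(\theta-\theta')^2$.

These two facts give
\[
I_d\le2\int_0^{2\pi}d\theta\,(2\pi-\theta)\,\mathcal K_d(\theta)^2\log\frac{\theta^2}{4\sin^2(\theta/2)}\le C\log^2(n_d+1)=o(\epsilon N_2).
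\]

Comparing (\ref{upper}) with (\ref{lower}), we find $E[\mathcal D]\le\log E[e^{\mathcal D}]\le(C\delta+o(1))\epsilon N_2$. Since $\delta$ is arbitrary, $E[\mathcal D]=o(\epsilon N_2)$.

Finally, rescale $x$ by $\ell$ and the densities by $N_2$. The first part of $\mathcal D$ shows that the differences of the Fourier transforms tend to zero in mean square on compact sets away from the origin. They are also bounded, so the claim follows for $F$ vanishing at infinity. The second part gives $E\sum(q_{dj}^2/\ell^2-1)_+=o(N_2)$, which extends it to quadratic growth. This proves Theorem 1.

{\bf\textit{The M5-brane as a condensate:}}
We now prove Theorem 2. Along subsequences with $\lambda=O(N^2)$ it follows from Theorem 1, so we may assume $\epsilon\to0$. We first treat $\kappa<\infty$. Then $\ell=O(N^{3/4})$, and hence $1/\ell=o(\epsilon)$.

\emph{Step 1: two relations at the scale of the brane.}
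For $n\le N$ eigenvalues, put $\nu=N^{-1}\sum_j\delta_{q_j/\ell}$. It belongs to the space of measures of mass at most one, which is compact in the vague topology. Let $\mathcal G$ be the space of real polynomials times $e^{-s^2}$.

We take $H$ to be a polynomial in finitely many averages $\nu(\varphi)$ with $\varphi\in\mathcal G$. Such $H$ are dense in the continuous functions of $\nu$. Adding an eigenvalue $x$ changes $H$ by an entire function of $x$ that is $O(1/N)$ for $|{\rm Im}\,x|\le3\ell$.

With $U_\nu(s)=\int\nu(ds')/(s-s')^2$, define the following continuous functions of $\nu$:
\begin{gather*}
X(\varphi)=\nu(\varphi'),\qquad X_2(\varphi)=16\,\nu((s^2\varphi)'),\qquad Q_\nu(\varphi)=\frac1{2\pi i}\oint\varphi\,U_\nu^2,\\
\Lambda(\psi)=\int ds\,\psi(s)\big[16s^2-2\,{\rm Re}\,U_\nu(s+i0)\big].
\end{gather*}

Apply (\ref{id}) with $f=(\ell/N)\varphi(u/\ell)$ and $\Delta=\ell$. The remainders in (\ref{A}) and (\ref{B}) are $O(\epsilon^2+1/\ell)=o(\epsilon)$. In the first term of (\ref{B}), the constant part of $G$ integrates to zero, and the rest is $O((\epsilon+1/N)\ell/N)=o(\epsilon)$. Expanding $e^{-V}=e^{-16\epsilon s^2}$, we obtain
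\begin{align}
E_n\big[H(X-\tfrac\epsilon2Q_\nu)\big]=z_nE_{n-1}\big[H(X-\epsilon X_2+\tfrac\epsilon2Q_\nu)\big]+(1+z_n)\,o(\epsilon),
\label{I}
\end{align}
uniformly in $n\le N$.

Next take $H\ge0$ and $0\le\psi\in\mathcal G$, and put $\chi(x)=\psi(x/\ell)/\ell$. Let $f_\pm$ be the entire continuations of $\int\chi(x)dx/(x-u)$ from the upper and lower half-planes. They satisfy $f_+-f_-=2\pi i\chi$ and are $O(1/(\ell+|u|))$ in strips of width $O(\ell)$. Since $\mathcal Y>0$ on the real axis, (\ref{pf}) gives $A=\int\chi\,(1-1/\mathcal Y)\le\int\psi$.

The first term of (\ref{B}) is now the integral of $G$ against the Poisson smoothing of $\chi$ at height one. It equals $H\int\chi e^{-V}+O(\sqrt a+1/N)$, and $\sqrt a=4\epsilon/\sqrt N$. In the second term of (\ref{B}), the $U^2$ part is $O(\epsilon^2)$, and replacing $G$ by $H$ costs $O(\epsilon^{3/2}+\epsilon/N)$. The integral of $f_-U$ along the lower line vanishes, as does that of $f_+U$ along the upper line. What remains is $2H\,{\rm Re}\int_{{\rm Im}\,u=\ell}\chi U$. Hence
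\begin{align}
E_n[H]\int\psi\ \ge\ z_nE_{n-1}\Big[H\Big(\int\psi-\epsilon\Lambda(\psi)\Big)+o(\epsilon)\Big].
\label{II}
\end{align}

Taking $H=1$ in (\ref{II}) gives $z_n\le1+C\epsilon$. Put $y_k=Z_{N-k}/Z_N=z_N\cdots z_{N-k+1}$. For $k\le1/\epsilon$, this bound and (\ref{I}) give
\begin{align}
y_k\le e^{C\epsilon k},\qquad y_kE_{N-k}[HX]=E_N[HX]+O(\epsilon k),
\label{T}
\end{align}
where the last constant depends on $H$ and $\varphi$.

\emph{Step 2: the shape.}
Consider any sequence $n\le N$ along which the law of $\nu$ converges, and write $\mathbb E$ for the limiting expectation. By (\ref{I}) and density, $z_nE_{n-1}$ has the same limit as $E_n$ on any continuous function multiplied by a factor $X(\varphi_2)$. Put $W=X_2-Q_\nu$. Then (\ref{I}) with $H=H_0X(\varphi_2)$ gives
\begin{align}
\frac1\epsilon\big(E_n-z_nE_{n-1}\big)\big[H_0X(\varphi_2)X(\varphi_1)\big]\to-\mathbb E\big[H_0X(\varphi_2)W(\varphi_1)\big].
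\label{sym}
\end{align}
The left-hand side is symmetric in $\varphi_1$ and $\varphi_2$, and $H_0$ is arbitrary. Thus $X(\varphi_2)W(\varphi_1)=X(\varphi_1)W(\varphi_2)$ almost surely.

The space $\mathcal G$ has a countable basis and is dense in the Schwartz space. In particular, $X$ cannot vanish identically unless $\nu=0$. So for almost every $\nu\ne0$ there is a real number $\beta$ such that
\begin{align}
W(\varphi)=\beta X(\varphi)\quad\text{for all }\varphi\in\mathcal G .
\label{eig}
\end{align}
Using (\ref{sym}) in (\ref{II}) with $H=H_0^2X(\varphi)^2$, we also find $\Lambda(\psi)\ge\beta\int\psi$ almost surely on $\nu\neq0$. This holds for all $\psi$ equal to $e^{-s^2}$ times the square of a polynomial. By density, the function $\Omega(\omega)=16\omega^2-\beta-2U_\nu(\omega)$ obeys
\begin{align}
{\rm Re}\,\Omega(s+i0)\ge0 .
\label{pos}
\end{align}

The quantity $Q_\nu(\varphi)$ is the $\nu\otimes\nu$ average of the divided difference $\varphi[s,s,s',s']$, which is bounded by $\sup|\varphi'''|/6$. So (\ref{eig}) extends to Schwartz functions, and then by a cutoff and dominated convergence to $\varphi=1/(\omega-s)$ with ${\rm Im}\,\omega>0$. If $m$ is the mass of $\nu$, it reads $16(\omega^2U_\nu-m)-U_\nu^2=\beta U_\nu$. Equivalently,
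\begin{align}
\Omega^2=256\,(\omega^2-\omega_+^2)(\omega^2-\omega_-^2),\qquad \omega_\pm^2=\frac{\beta\pm8\sqrt m}{16}.
\end{align}
If $\omega_-^2<0$, then $\Omega^2$ has a simple zero in the upper half-plane, where $\Omega$ is analytic. This is impossible. If $\omega_-^2>0$, the behavior $\Omega\sim16\omega^2$ at $i\infty$ gives $\Omega(i0)=-16|\omega_+\omega_-|<0$, contradicting (\ref{pos}).

Therefore $\omega_-=0$ and $\Omega=16\omega\sqrt{\omega^2-\sqrt m}$. Since ${\rm Im}\,U_\nu(s+i0)=\pi\nu'(s)$, we conclude that $\nu=\nu_m$. Every limit is thus an M5-brane profile, with a mass $m$ that may still be random or zero.

\emph{Step 3: from the vapor to the brane.}
To find $m$, we iterate (\ref{id}). Let $f$ be $u$, or $\sin(pu)/p$ with $gp\ne0$ fixed, or $u^3/3$, and put $b=1,1,3$ respectively. We take $H=1$, except that for $f=u$ we allow any polynomial in $X_0=X(se^{-s^2})$. Fix $0<\tau<1/10$ and define
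\[
k_*=\lfloor\tau/\epsilon\rfloor,\qquad f_k=e^{-kV}f,\qquad \Delta_k=g/\sqrt{k+1}.
\]
For $k\le k_*$ we have $\Delta_k\ge\ell$, and (\ref{A}) and (\ref{B}) apply to $f_k$ with $K=O(\Delta_k^b)$. The only exception is $A$ for $k=0$ and polynomial $f$. There the expansion of $1/\mathcal Y$ at infinity gives $A=N$ or $A=\sum_jq_j^2+O(N^2)$ directly.

The change of $H$ under the addition of an eigenvalue is estimated separately with $\Delta=\ell$, and contributes $O(\Delta_k/\ell)$. Using $\int e^{-V}f_k'=(k+1)^{-1}\int e^{-(k+1)V}f'$, we obtain
\begin{align}
E_{N-k}\Big[H\sum_jf_k'(q_j)\Big]={}&z_{N-k}E_{N-k-1}\Big[H\Big(\sum_jf_{k+1}'(q_j)+\frac{\int e^{-(k+1)V}f'}{\pi(k+1)}\Big)\Big]\nonumber\\
&+O\big(N^2\Delta_k^{b-3}+N\Delta_k^{b-2}+\Delta_k/\ell\big).
\label{step}
\end{align}
Multiply by $y_k$, which is bounded, and sum over $k<k_*$. For $b=1$ the three errors sum to $O(\tau^2N)$, $O(\ell)$ and $O(1/\epsilon)$. For $b=3$ the first two sum to $O(\tau N\ell^2)$ and $O(N\ell/\epsilon)$, and the third is absent. Since $k_*V=(16\tau+o(1))s^2$ and $p\ell\to0$, we find
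\begin{align}
\frac1NE_N\Big[H\sum_jf'(q_j)\Big]={}&\sum_{k=1}^{k_*}\frac{y_kE_{N-k}[H]}{\pi Nk}\int e^{-kV}f'\nonumber\\
&+\ell^{b-1}\Big\{y_{k_*}E_{N-k_*}\Big[H\,\nu\big((s^be^{-16\tau s^2}/b)'\big)\Big]+O(\tau)+o(1)\Big\}.
\label{cycle}
\end{align}
The sum has the form of the cycle recursion for an ideal Bose gas \cite{Landsberg}.

We evaluate the braces by applying Step 2 at $n=N-k_*$. All profiles $\nu_m$ are supported in $[-1,1]$. The average over $\nu$ is therefore $F_b(m)+O(\tau)$, where $F_1=m$ and $F_3=m^{3/2}/6$. On these profiles,
\[
X_0=\frac8\pi\int s^2(\sqrt m-s^2)_+^{1/2}e^{-s^2}ds,
\]
which vanishes at $m=0$ and increases strictly with $m$. Hence $F_b$ is a uniform limit of polynomials in $X_0$ without constant term.

For each such polynomial, (\ref{T}) replaces $y_{k_*}E_{N-k_*}$ by $E_N$ with an error $O(\tau)$. Let $N\to\infty$, then $\tau\to0$, and then refine the polynomial. The braces tend to $\mathbb E[HF_b(m)]$, where $\mathbb E$ now refers to $n=N$.

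\emph{Step 4: the condensate fraction.}
Pass to a subsequence along which each $y_k$ has a limit $\eta_k\le1$. For $f=u$, dominated convergence in (\ref{cycle}) gives
\begin{align}
\mathbb E[H]=\kappa\sum_{k\ge1}k^{-3/2}\lim y_kE_{N-k}[H]+\mathbb E[Hm].
\label{master}
\end{align}
If $H$ is divisible by $X_0$, every limit in the sum equals $\mathbb E[H]$ by (\ref{T}). Then $\mathbb E[H(1-\kappa\zeta(3/2)-m)]=0$ for all such $H$, so $m\in\{0,\alpha\}$ almost surely. For $H=1$, (\ref{master}) gives $\mathbb E[m]\ge1-\kappa\zeta(3/2)$. Together these force $m=\alpha$, which proves (i).

It remains to show that $\eta_k=z^k$. If $\alpha>0$, apply (i) to both $N$ and $N-k$. Then (\ref{T}) with $HX=X_0$ gives $\eta_k=1$.

If $\alpha=0$, we use an extremal argument of Choquet--Deny type \cite{CD}. Let $z_+$ be the largest limit point of $z_N$ over all sequences with the given $\kappa$. By a diagonal argument some sequence attains it. For that sequence, $\eta_1=z_+$ and $\eta_{k+1}\le z_+\eta_k$. Equation (\ref{master}) for $N$ and for $N-1$ gives
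\[
1=\kappa\sum_{k\ge1}k^{-3/2}\eta_k,\qquad z_+=\kappa\sum_{k\ge1}k^{-3/2}\eta_{k+1}.
\]
All the inequalities must then be equalities, so $\kappa\,{\rm Li}_{3/2}(z_+)=1$. The same argument applies to the smallest limit point. Hence $z_N\to z$ along every sequence, and $\eta_k=z^k$.

With $f=\sin(pu)/p$, (\ref{cycle}) now gives
\[
\frac1NE_N\sum_j\cos pq_j\to\alpha+\kappa\sum_{k\ge1}z^kk^{-3/2}e^{-(gp)^2/8k}.
\]
This is the Fourier transform of (\ref{vapor}). The mean distribution is even, so (ii) follows. With $f=u^3/3$, (\ref{cycle}) gives (\ref{second}).

Finally, let $\kappa=\infty$. We use (\ref{id}) only once, with $H=1$ and $\Delta=g$, and the same three functions $f$. The choice $f=u$ gives $N=z_N(\gamma+O(N))$. In each case all terms in $B$ other than $\pi^{-1}\int e^{-V}f'$ are $O(Ng^{b-1})$, and $z_N\to0$. The remainder in $A$ is $O(N^2g^{b-3})$. The characteristic function and the second moment thus converge to those of the Gaussian in (ii). That limit has no atom and $\ell/g\to0$, so (i) holds with $\alpha=0$. This completes the proof.

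{\bf\textit{Summary:}}
We have proved that the localization integral of PWMM produces concentric M5-brane profiles with the classical radii for all $1\ll\lambda\ll N^{5/2}/\log N$. In the trivial vacuum, the M5-brane carries the whole momentum up to $\lambda\ll N^3$. It then evaporates continuously and disappears at $\lambda_c=2\pi N^3/\zeta(3/2)^2$. Throughout this process its radius is the classical radius for the momentum that it retains.

The vapor has a natural interpretation. The $k$th term in the expansion of the logarithm in (\ref{vapor}) has the shape $e^{-2kq^2/g^2}$. This is the protected distribution of a free particle with $k$ units of momentum in its pp-wave ground state, so we read the vapor as a gas of gravitons. The M-theory limit $g^2\propto N^3$ has $\kappa=\infty$, and only $k=1$ survives. The trivial-vacuum integral therefore does not describe an M5-brane in that limit. This leaves open that another superposition of the degenerate ground states does.

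Three limitations should be stated. First, the theorems concern the integral (\ref{Z}). Instanton corrections to it are argued to be negligible for $\lambda\ll N$ \cite{AIST2}, but not beyond. For $N=2$, the state prepared by the trivial-vacuum boundary condition was found to be described by the uncorrected integral at every coupling, while the fuzzy sphere receives corrections \cite{MVZ}. Theorem 2 applies to PWMM itself if the trivial vacuum behaves in this way for all $N$, which we have not proved.

Second, (\ref{shells}) compares correlators of $\phi$ with those of the M5-branes and does not require commuting matrices. Reading the profiles as a joint eigenvalue density of the $SO(6)$ scalars still requires the low energy commutativity assumed in \cite{AIST}.

Third, we have located the condensation transition only for the trivial vacuum.

\end{document}
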